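\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\tein}{\widetilde{\Ein}{}^{p,q}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\spn}{span}

\newenvironment{Pf}{\medskip\noindent{\bf Proof: }}{$\diamondsuit$\medskip}

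\begin{document}

\title[The nilpotence threshold for conformal rigidity]{The sharp nilpotence threshold for conformal rigidity of compact pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frances and Melnick showed that a compact manifold of type $(p,q)$, $p\leq q$, with a connected nilpotent conformal group of degree $2p+1$ is covered by the universal cover of the Einstein universe. We reach the same conclusion from degree $2p$ when $2\leq p<q$, from degree $2p-2$ when $3\leq p=q$, and from degree $3$ in type $(2,2)$. These thresholds are optimal. In Lorentzian signature, every essential non-abelian connected nilpotent group suffices. We also obtain the optimal degree bound for isometric actions, and prove the degree bound for parabolic geometries conjectured by Bader, Frances and Melnick.
\end{abstract}

\maketitle

\section{Introduction}

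Throughout, $(M,\sigma)$ is a smooth, compact, connected pseudo-Riemannian manifold of type $(p,q)$, with $1\leq p\leq q$ and $n=p+q\geq 3$. Its conformal transformations form a Lie group $\Conf M$. A subgroup is \emph{essential} if it preserves no metric conformal to $\sigma$. The model of conformal geometry is the Einstein universe $\Ein^{p,q}$, whose universal cover $\tein$ is ${\bf S}^p\times{\bf S}^q$ for $p\geq 2$ and $\R\times{\bf S}^q$ for $p=1$.

By the theorem of Ferrand and Obata, the round sphere is the only compact Riemannian manifold with an essential conformal group. In other signatures essentiality does not single out the model. There are essential Lorentzian manifolds of infinitely many topological types \cite{fr1}, and for $p\geq 2$ there are essential manifolds which are not conformally flat \cite{fr2}. The Lorentzian Lichnerowicz conjecture predicts flatness when $p=1$; see \cite{dfmpz} for recent progress. One is thus led to ask which groups are large enough to characterize $\tein$ and its quotients. Simple groups of real rank $p+1$ are, by \cite{bn} and \cite{fz}.

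For nilpotent groups, size is measured by the \emph{degree of nilpotence}. Given a Lie algebra $\h$, put $\C^1\h=\h$ and $\C^{k+1}\h=[\h,\C^k\h]$. Let $d(\h)$ be the largest $k$ with $\C^k\h\neq 0$, and write $d(H)=d(\h)$ for a connected group. Frances and Melnick \cite{fm} proved that a connected nilpotent $H<\Conf M$ has $d(H)\leq 2p+1$. In case of equality, they showed that $M$ is conformally equivalent to $\tein/\Phi$, with $\Phi$ of order at most two if $p\geq 2$ and infinite cyclic if $p=1$.

Our first result determines the degree at which this rigidity begins. Set
$$ m=\min(p,q-1), $$
so that $m=p$ if $p<q$, and $m=p-1$ if $p=q$. The maximal unipotent subgroups of $\mathrm{O}(p+1,q+1)$ have degree $2m+1$.

\begin{thm}\label{main}
Let $M$ be compact of type $(p,q)$, with $2\leq p\leq q$, and let $H<\Conf M$ be a connected nilpotent Lie group. Then $d(H)\leq 2m+1$. If
$$d(H)\geq\max(2m,3),$$
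then $M$ is conformally equivalent to $\tein/\Phi$, where $\Phi<\mathrm{O}(p+1,q+1)$ has order at most two.
\end{thm}

For $p<q$, the hypothesis $d(H)=2p+1$ of \cite{fm} becomes $d(H)\geq 2p$. For $p=q$, the bound improves to $2p-1$. The hypothesis of \cite{fm} is therefore never met in split signature, whereas ours is. The threshold cannot be lowered in any signature. In particular, whenever $m\geq 2$, a group of degree $2m-1$ acts on a compact manifold of type $(p,q)$ which is not even conformally flat (section \ref{sec.examples}).

On compact Lorentzian manifolds, groups of degree $2p=2$ can act isometrically. This turns out to be the only obstruction.

\begin{thm}\label{lorentz}
Let $M$ be a compact Lorentzian manifold of dimension $n\geq 3$, and let $H<\Conf M$ be a connected, non-abelian, nilpotent Lie group. If $H$ is essential, then $M$ is conformally equivalent to $\widetilde{\Ein}{}^{1,n-1}/\Phi$, with $\Phi\cong\Z$.
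\end{thm}

The closest earlier result is due to Pecastaing \cite[thm 3]{pec}. Under the same hypotheses, he proved that some open subset of $M$ is conformally flat, so that $M$ is flat if it is real-analytic. Theorem \ref{lorentz} gives flatness everywhere for smooth metrics, and identifies the manifold. We say nothing about abelian groups, for which flatness is a case of the Lichnerowicz conjecture.

For isometric actions, Bader, Frances and Melnick obtained $d(H)\leq 2p$ \cite[thm 1.3]{bfm}. The proof of theorem \ref{main} yields the optimal value.

\begin{cor}\label{isom}
If $m\geq 2$, a connected nilpotent group of isometries of a compact manifold of type $(p,q)$ has degree at most $2m-1$. This degree occurs.
\end{cor}

The same authors showed that on a compact Cartan geometry modeled on $G/P$, one has $d(H)\leq n(P)+1$, where $n(P)$ is the largest degree of a connected nilpotent subgroup of $P$. They conjectured that $n(P)$ is the correct bound for parabolic geometries \cite[sec 1.2]{bfm}. One of our arguments proves this.

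\begin{thm}\label{parabolic}
Let $H$ be a connected nilpotent Lie group of automorphisms of a compact parabolic Cartan geometry modeled on $G/P$. Then $d(H)\leq n(P)$.
\end{thm}

The general plan is that of \cite{fm}: use the embedding theorem of \cite{bfm} to find a flow whose isotropy at some point is a null translation, and then exploit its dynamics. Below the maximal degree two steps of that proof break down. The algebra supplied by the embedding theorem need no longer contain a null translation, and $H$ need no longer move the circle fixed by the flow, which was the source of completeness. We replace the first step by a study of centralizers of generic elements, and the second by a holonomy argument.

Section \ref{sec.model} contains the algebraic preliminaries. Section \ref{sec.zero} produces the null translation, proves the degree bounds, and ends with an outline of sections \ref{sec.dynamics}--\ref{sec.global}, where theorems \ref{main} and \ref{lorentz} are completed. Examples are given in section \ref{sec.examples}, and theorem \ref{parabolic} is proved in section \ref{sec.parabolic}.

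\section{The model space and nilpotent subalgebras of $\oo(p+1,q+1)$}\label{sec.model}

\subsection{The Einstein universe and null translations}

Let $V=\R^{p+1,q+1}$ and $G=\mathrm{O}(V)$. We identify $\g$ with $\Lambda^2V$ by
$$(u\wedge v)(x)=\langle v,x\rangle u-\langle u,x\rangle v,$$
so that $[X,u\wedge v]=Xu\wedge v+u\wedge Xv$. Fix null vectors $e,f$ with $\langle e,f\rangle=1$, and put $E=\{e,f\}^\perp\cong e^\perp/\R e\cong\R^{p,q}$. Let $P$ be the stabilizer of the ray through $e$. Then $G/P\cong{\bf S}^p\times{\bf S}^q$ is the space of null rays, a double cover of $\Ein^{p,q}$.

For $X\in\g$, let $\bar X\in E$ be the class of $Xe$. This identifies $\g/\p$ with $E$, and $\overline{v\wedge f}=v$ for $v\in E$. The action of $\p$ on $\g/\p$ defines the \emph{linear part} $\ell:\p\to\co(E)$, with kernel $\p_+=e\wedge E$. If $Ne=0$, then $\ell(N)$ is the map induced by $N$ on $e^\perp/\R e$, and
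$$N=\ell(N)+e\wedge t(N),\qquad t(N)\in E.$$
Since $\ell(e\wedge f)=-\Id$, we have
\begin{equation}\label{eq.linear}
\ell([X,e\wedge w])=\bar X\wedge w+\langle w,\bar X\rangle\Id \qquad (X\in\g,\ w\in E).
\end{equation}

A \emph{null translation} is an element $v\wedge v'$, where $v,v'$ span a totally isotropic plane. Those in $\p_+$ are the $e\wedge w$ with $w\in E$ null and nonzero. They form a single $P$-orbit. From (\ref{eq.linear}) we read off:

\begin{fact}\label{fact}
If $e\wedge w\in\p_+$ is a null translation and $X\in\g$, then $[X,e\wedge w]\in\p_+$ if and only if $\bar X\in\R w$.
\end{fact}

\subsection{Degrees of nilpotent subalgebras}

An \emph{algebra of nilpotents} is a Lie algebra of nilpotent matrices. If $\s\subset\g$ is any nilpotent subalgebra, its algebraic hull is the product of a central subalgebra of semisimple elements and an algebra of nilpotents \cite[10.6]{borel}. Hence the nilpotent Jordan parts of the elements of $\s$ form an algebra of nilpotents $\s_{\rm n}$, which the semisimple parts centralize, and $\C^k\s=\C^k\s_{\rm n}$ for $k\geq 2$.

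Let $\lieu\subset\oo(a,b)$ be an algebra of nilpotents, where $1\leq a\leq b$ and $a+b\geq3$. If $\lieu\neq0$, some nonzero vector of $\lieu(\R^{a,b})$ is killed by $\lieu$, and such a vector is null. By induction, any invariant isotropic flag can be completed to an invariant maximal isotropic flag, with adapted basis $v_1,\dots,v_a$. Then $\lieu$ lies in the sum of the corresponding positive restricted root spaces. The root system is $B_a$ if $a<b$ and $D_a$ if $a=b$, with simple roots $\alpha_1,\dots,\alpha_a$ in the usual order.

We say that $\lieu$ \emph{misses} a simple root if all its elements have zero component in that root space. For $a\geq3$, missing $\alpha_2$ means that $\lieu v_3\subset\R v_1$. For $a=2<b$, it means that $\lieu$ maps $\{v_1,v_2\}^\perp$ into $\R v_1$.

\begin{lmm}\label{roots}
Let $k=\min(a,b-1)$. Then $d(\lieu)\leq 2k-1$. Suppose that $k\geq2$. If $\lieu$ misses a simple root, then $d(\lieu)\leq 2k-2$. If it misses $\alpha_2$ and $(a,b)\neq(3,3)$, then $d(\lieu)\leq 2k-3$.
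\end{lmm}

\begin{Pf}
The maximal height of a root is $2k-1$. If $\lieu$ misses $\alpha$, give $\alpha$ weight $0$ and the other simple roots weight $1$. Then $\lieu$ lies in positive weights, and the top weight is $2k-1-c$, where $c\geq1$ is the coefficient of $\alpha$ in the highest root. The coefficient of $\alpha_2$ is $2$ in $B_a$, $a\geq2$, and in $D_a$, $a\geq 4$.
\end{Pf}

The bound is $2m+1$ in $\g$ and $2m-1$ in $\oo(E)$. The next lemma is essentially contained in \cite[sec 2.2]{fm}.

\begin{lmm}\label{null}
Let $\lieu\subset\p$ be an algebra of nilpotents. Then $\C^{2m}\lieu\subset\p_+$. Every nonzero element of $\C^2\lieu\cap\p_+$ which is central in $\lieu$ is a null translation.
\end{lmm}

\begin{Pf}
The first claim holds because $d(\ell(\lieu))\leq 2m-1$. For the second, note that $t([N,N'])=\ell(N)t(N')-\ell(N')t(N)$. So if $e\wedge w\in\C^2\lieu$, then $w\in\ell(\lieu)E$. If $e\wedge w$ is central, then $\ell(\lieu)w=0$, so $w$ is also orthogonal to $\ell(\lieu)E$.
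\end{Pf}

\subsection{Centralizers}

\begin{propn}\label{centralizer}
Let $\s\subset\g$ be nilpotent of degree $d$, with $d\geq 2m$ and $d>p$. Suppose that $\C^d\s$ contains a null translation $T$, with image the isotropic plane $\Pi$. If $\gamma\in G$ centralizes $\s$, then $\gamma|_\Pi$ is conjugate to a rotation. If $p\geq 2$, then $\gamma|_\Pi=\pm\Id$.
\end{propn}

\begin{Pf}
We may replace $\s$ by $\s_{\rm n}$. As $\gamma$ fixes $T$, it preserves $\Pi$ with determinant $1$. Write its Jordan decomposition as $\gamma=\gamma_s\exp(R)$. Both $\gamma_s$ and the nilpotent element $R\in\g$ centralize $\s$.

Suppose that $R|_\Pi\neq0$. The algebra of nilpotents $\s+\R R$ preserves a maximal isotropic flag with $\Pi=\spn(v_1,v_2)$ and $Rv_2=v_1$. Let $\s'$ be the kernel of its restriction to $\Pi$. Then $\s'+\R R=\s+\R R$, so $d(\s')=d$. If $N\in\s'$, and if $v$ is mapped into $\Pi$ by $\s+\R R$, then $RNv=NRv=0$, whence $Nv\in\R v_1$. Thus $\s'$ misses $\alpha_2$. Lemma \ref{roots} gives $d\leq 2m-1$, or $d\leq 2$ if $p=q=2$. Both are excluded, so $\gamma=\gamma_s$ on $\Pi$.

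Suppose now that $\gamma|_\Pi$ has eigenvalues $\lambda^{\pm1}$ with $\lambda\neq\pm1$. The complex eigenspaces $V_\lambda$ and $V_{1/\lambda}$ of $\gamma_s$ are $\s$-invariant, totally isotropic, and dual to each other. Since $T=v\wedge v'$ with $v\in V_\lambda$ and $v'\in V_{1/\lambda}$, it is nonzero on $V_\lambda$. Therefore some product of $d$ elements of $\s$ is nonzero on $V_\lambda$, and $\dim V_\lambda\geq d+1>p+1$. This is impossible if $\lambda$ is real or if $p=q$.

Hence $|\lambda|=1$ and $p<q$. The Hermitian extension of the inner product is nondegenerate on $V_\lambda$, with $j$ negative directions, where $2j\leq p+1$. A maximal $\s$-invariant subspace $I\subset V_\lambda$ isotropic for this form has dimension at most $j$, and $\s$ acts trivially on $I^\perp/I$. So products of $2j+1$ elements of $\s$ vanish on $V_\lambda$. We get $2p\leq d\leq 2j\leq p+1$, that is, $p=1$.
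\end{Pf}

\subsection{The Cartan connection}

We use the following standard facts (see \cite{sharpe}, \cite{cs}). The conformal structure determines a principal $P$-bundle $\pi:B\to M$ with a $\g$-valued Cartan connection $\omega$. Conformal transformations lift to automorphisms of $(B,\omega)$. The curvature $d\omega+\frac12[\omega,\omega]$ is encoded by a function
$$\kappa:B\to\Lambda^2(\g/\p)^*\otimes\p,$$
which is invariant under automorphisms and satisfies $\kappa(bg)=g^{-1}\cdot\kappa(b)$. It vanishes over an open set exactly when that set is conformally flat. The \emph{velocity} of a curve in $B$ is its derivative read through $\omega$. We write $t\mapsto\exp(b,tY)$ for the curve through $b$ with constant velocity $Y$.

Let $H<\Conf M$. For $X\in\h$, let $X^b\in\g$ be the value of $\omega$ at $b$ on the vector field generated by $X$. The linear map $X\mapsto X^b$ is injective, with image denoted $\h^b$. The isotropy algebra at $x=\pi(b)$ is $\h_x=\{Y:Y^b\in\p\}$, and
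\begin{equation}\label{eq.bracket}
[X,Y]^b=[X^b,Y^b]\qquad(X\in\h,\ Y\in\h_x).
\end{equation}
Along a curve $b(t)$ with velocity $Y(t)$, the function $\xi(t)=X^{b(t)}$ solves the linear equation
\begin{equation}\label{eq.transport}
\xi'=-[Y,\xi]+\kappa(b(t))(Y,\xi).
\end{equation}

\section{Null translations in the isotropy and the degree bounds}\label{sec.zero}

Let $H<\Conf M$ be connected and nilpotent, of degree $d$. Its closure is connected and nilpotent of the same degree, so from now on we assume that $H$ is closed.

\begin{thm}\label{precise}
\begin{enumerate}
\item Suppose that $d\geq\max(2m,3)$. Then $d\leq 2m+1$. Over every nonempty closed $H$-invariant subset of $M$ there is $b\in B$ such that $Z^b$ is a null translation in $\p_+$ for all nonzero $Z\in\C^d\h$.
\item Suppose that $p=1$, $d=2$, and $H$ is essential. Then $Z^b$ is a null translation in $\p_+$ for some $b\in B$ and $Z\in\C^2\h$.
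\end{enumerate}
\end{thm}

If $Z^b\in\p_+$, the vector field $Z$ has zero $1$-jet at $\pi(b)$. This cannot happen for a nonzero Killing field of a metric. Part (1) thus gives the bounds in theorem \ref{main} and corollary \ref{isom}.

\subsection{The embedding theorem}

We need the following case of \cite[thm 4.1]{bfm}. If a Lie group $H$ of automorphisms of a Cartan geometry preserves a probability measure, and $\Ad H$ is a connected unipotent group, then for every $b$ over almost every point there is an algebraic subgroup of $\Ad_\g P$ which preserves $\h^b$ and induces exactly $\Ad H$ on $\h^b\cong\h$.

\begin{lmm}\label{embedding}
Every nonempty closed $H$-invariant subset of $M$ contains a point $x=\pi(b)$ for which there is an algebra of nilpotents $\lieu\subset\p$ such that
\begin{enumerate}
\item $\lieu$ preserves $\h^b$ and induces exactly $\ad\h$ on $\h^b\cong\h$;
\item every element of $\h_x^b$ is the sum of an element of $\lieu$ and an element centralizing $\lieu$.
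\end{enumerate}
\end{lmm}

\begin{Pf}
By amenability, the subset carries an invariant probability measure. The unipotent radical of the algebraic group above still maps onto $\Ad H$, so its Lie algebra $\lieu_0$ satisfies (1). It normalizes the subalgebra $\h_x^b=\h^b\cap\p$. By (\ref{eq.bracket}), the algebra $\s=\lieu_0+\h_x^b$ acts on $\h^b$ as $\ad\h$. In particular it acts by nilpotent maps on the ideal $\h_x^b$, and the quotient is nilpotent. So $\s$ is nilpotent. The semisimple parts of its elements act trivially on $\h^b$, and $\lieu=\s_{\rm n}$ has both properties.
\end{Pf}

Fix such $b$ and $\lieu$. Let $\Orb\subset E$ be the image of $\h^b$ in $\g/\p$, which represents the tangent space to the orbit $H.x$. For $X\in\h$, we abbreviate $\overline{X^b}$ to $\bar X$. The Lie algebra
$$L=\{(X,N)\in\h\times\lieu\ :\ [N,Y^b]=[X,Y]^b\ \text{for all } Y\in\h\}$$
projects onto both factors. A \emph{generic} element of $L$ is one outside a finite union of proper subspaces. We will use four properties.

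\begin{itemize}
\item[(A)] If $(X,N)\in L$, then $X^b$ commutes with $N$.
\item[(B)] $[\C^j\lieu,(\C^k\h)^b]=[\C^j\h,\C^k\h]^b$. In particular $d(\lieu)\geq d-1$.
\item[(C)] $[\C^j\lieu,\h_x^b]\subset\C^{j+1}\lieu$. If $\C^k\h\subset\h_x$, then $(\C^{k+j}\h)^b\subset\C^{j+1}\lieu$ for $j\geq1$.
\item[(D)] $\h_x$ is an ideal of $\h$, and $\ell(\h_x^b)$ kills $\Orb$.
\end{itemize}

Here (A) is the identity $[X,X]=0$, and (B) and (C) follow from the two parts of the lemma. For (D), use that $\lieu$ preserves $\h^b\cap\p$, and then (\ref{eq.bracket}).

\subsection{The orbit has dimension at most one}

In this subsection $d\geq\max(2m,3)$. Put $r=d(\lieu)\geq d-1\geq2$.

\begin{lmm}\label{case1}
If $\C^r\lieu\subset\p_+$, then $\dim\Orb\leq1$.
\end{lmm}

\begin{Pf}
Suppose that $\dim\Orb\geq2$. Let $S=e\wedge w$ be a nonzero element of $\C^r\lieu$. Then $\ell(\lieu)w=0$, and $w$ is null by lemma \ref{null}. By fact \ref{fact}, $[\h^b,S]\not\subset\p_+$. With (B), this gives
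\begin{equation}\label{eq.notin}
r=d-1\qquad\text{and}\qquad(\C^d\h)^b\not\subset\p_+.
\end{equation}
By (C), it follows that $\C^2\h\not\subset\h_x$. On the other hand $S$ commutes with $(\C^2\h)^b$, so the image of $\C^2\h$ in $\Orb$ is exactly $\R w$. This determines $S$ up to scale, so $\C^r\lieu=\R S$. It also shows that $\C^3\h\subset\h_x$, because $\ell(\lieu)w=0$. Finally, $\h/\h_x$ is nilpotent and non-abelian, so $\dim\Orb\geq3$.

For $X\in\h$, the bracket $[X^b,S]$ lies in $\h^b\cap\p$, so its linear part kills $\bar X$ by (D). By (\ref{eq.linear}), this reads
$$2\langle w,\bar X\rangle\bar X=\langle\bar X,\bar X\rangle w.$$
All vectors of $\Orb\setminus\R w$ are therefore null. So $\Orb$ is totally isotropic, $p\geq3$, and $d\geq 2m\geq4$.

Choose an $\ell(\lieu)$-invariant maximal isotropic flag of $E$ containing $\R w$ and $\Orb$. As $\ell(\lieu)\Orb=\R w$, the algebra $\ell(\lieu)$ misses $\alpha_2$. But (C) gives $(\C^d\h)^b\subset\C^{d-2}\lieu$, so by (\ref{eq.notin}),
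$$d(\ell(\lieu))\geq d-2\geq 2m-2.$$
Lemma \ref{roots} leaves only the case $p=q=3$, $d=4$, $r=3$.

In this case $\C^2\h\cap\h_x$ has codimension one in $\C^2\h$, so
$$[\C^2\h,\C^2\h]^b\subset[\C^2\lieu,\h_x^b]\subset\C^3\lieu\subset\p_+.$$
Choose $(Y,R)\in\C^2L$ with $R$ not central in $\lieu$. Then $[N,R]=\mu(N)S$ for a nonzero linear form $\mu$ on $\lieu$. For $(X,N)$ and $(X',N')$ in $L$, the Jacobi identity gives
$$[[X,X'],Y]^b=[[X,Y],X']^b-[[X',Y],X]^b=[S,\ \mu(N)X'^b-\mu(N')X^b].$$
The left side is in $\p_+$, so $\mu(N)\bar X'-\mu(N')\bar X\in\R w$ by fact \ref{fact}. Fixing $(X,N)$ with $\mu(N)\neq0$, we obtain $\Orb\subset\spn(\bar X,w)$. This contradicts $\dim\Orb\geq3$.
\end{Pf}

\begin{lmm}\label{case2}
If $\C^r\lieu\not\subset\p_+$, then $\dim\Orb\leq1$.
\end{lmm}

\begin{Pf}
Now $\ell(\lieu)$ has degree $r$, so $r=d-1=2m-1$ and $m\geq2$. Take an invariant maximal isotropic flag of $E$. By lemma \ref{roots}, $\ell(\lieu)$ misses no simple root. Grade $E=E_{-m}\oplus\dots\oplus E_m$ by height. The $E_j$ are lines for $j\neq0$, with $E_m=\R v_1$ and $E_{m-1}=\R v_2$. The space $E_0$ is definite if $p<q$, and of type $(1,1)$ if $p=q$.

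For generic $(X,N)\in L$, all simple root components of $\ell(N)$ are nonzero. The height-one part of $\ell(N)$ then maps $E_j$ isomorphically to $E_{j+1}$ for $j\neq-1,0,m$. It maps $E_{-1}$ onto a non-null line of $E_0$. Its kernel in $E_0$ is the orthogonal of that line, which contains no nonzero null vector. Considering lowest components, we conclude that
\begin{equation}\label{eq.regular}
\ell(N)^{2m}\neq0,\ \text{ and every null vector of }\ker\ell(N)\text{ lies in }\R v_1.
\end{equation}

For $N\in\lieu$ we have $Nv_1=a(N)e$ and $Nf=-t(N)$, where $a(N)=\langle t(N),v_1\rangle$. Suppose first that $a\neq0$. For generic $(X,N)$, the image of $N^{2m+2}$ is $\R e$. By (A), $X^b$ preserves this line, so $\bar X=0$. Hence $\Orb=0$.

Suppose next that $a=0$. Extend the grading to $V$ by giving $e$ weight $m$ and $f$ weight $-m$. Then $\lieu$ strictly raises weights. The elements of $\g$ raising weights by at least $2m-1$ form the space $\Lambda^2D$, where $D=\spn(e,v_1,v_2)$. By (B), there is $S\in\C^r\lieu\subset\Lambda^2D$ with $[\h^b,S]\neq0$.

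Let $(X,N)$ be generic, with $[X^b,S]\neq0$. Put $y=Nv_2\in\spn(e,v_1)\setminus\R e$. The centralizer of $N$ in $\Lambda^2D$ is the plane $y\wedge D$. It contains $y\wedge e\in\p_+$. It also contains $N^{2m-1}$, which lies in $\g$ because the exponent is odd, and has nonzero linear part. Since $S$ is central in $\lieu$,
$$S=c'N^{2m-1}+c\,y\wedge e\qquad\text{for some }c,c'\in\R.$$
The operator $N^{2m}$ is self-adjoint with image $\R y$, so it is a nonzero multiple of $\langle y,\cdot\rangle y$. By (A), $X^b$ commutes with it, and therefore $X^by=0$. It follows that
$$[X^b,S]=c\,y\wedge X^be,\qquad c\neq0.$$
This element of $\h^b$ kills $e$, so it lies in $\h_x^b$, and its linear part kills $\bar X$ by (D). Since $\langle y,X^be\rangle=-\langle X^by,e\rangle=0$, this says that $\bar X$ is null. Also $\ell(N)\bar X=0$ by (A). Now (\ref{eq.regular}) gives $\bar X\in\R v_1$. Generic elements span $L$, so $\Orb\subset\R v_1$.
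\end{Pf}

\begin{Pf}(of theorem \ref{precise} (1))
By the two lemmas, $\h_x$ has codimension at most one, so $\C^2\h=[\h,\h_x]$. Then (B) and (C) give $(\C^k\h)^b\subset\C^k\lieu$ for all $k\geq2$. Thus $d\leq d(\lieu)\leq2m+1$. The space $(\C^d\h)^b$ lies in $\C^{2m}\lieu$ and commutes with $\lieu$, so lemma \ref{null} concludes.
\end{Pf}

\subsection{The Lorentzian case}

That an element of $\C^2\h$ has zero $1$-jet somewhere, under the hypotheses of (2), was proved by Pecastaing \cite[thm 3]{pec}. We include a short proof of the form we need. Its first half follows the approach of \cite{pec}, with an observation from \cite{as}.

\begin{Pf}(of theorem \ref{precise} (2))
Suppose first that no nonzero bracket $[X,Y]$, with $X,Y\in\h$, has a zero in $M$. Let $Z=[X,Y]\neq0$ and $\mathfrak{k}=\spn(X,Y,Z)$. If $X'\in\mathfrak{k}\setminus\R Z$ had a zero, so would all its conjugates $X'+tZ$, and then so would $Z$, by compactness. Hence $\mathfrak{k}$ embeds in every tangent space. Let $\sigma_x$ denote the induced quadratic form on $\mathfrak{k}$.

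The form at $e^{tY}x$ is $\rho(t)\,\sigma_x\circ\Ad e^{-tY}$, for some $\rho(t)>0$, and it is bounded in $t$. Here $\Ad e^{-tY}$ fixes $Y$ and $Z$ and sends $X$ to $X+tZ$. If $Z$ were not in the kernel of $\sigma_x$, we would have $\rho(t)\to0$. At a limit point of $e^{tY}x$, the plane $\spn(Y,Z)$ would then be totally isotropic, which is impossible. So $Z$ is everywhere null and orthogonal to $X$, and $X$ is everywhere spacelike.

Fix a noncentral $X$. Every conjugate of $X$ has the form $X+[X,Y]$, and so has the same norm as $X$ at each point. Therefore $H$ preserves the metric $\sigma/\sigma(X,X)$, contrary to assumption.

So some $Z=[X,Y]\neq0$ has a zero. Its zero set is $H$-invariant. Apply lemma \ref{embedding} to this set, and choose $(X,N)\in L$. Then $[N,Y^b]=Z^b$ and $[N,Z^b]=0$, while $[Y^b,Z^b]=0$ by (\ref{eq.bracket}). These three elements span a Heisenberg algebra $\s$. Conjugating $\s_{\rm n}$ into $\p$ and applying lemma \ref{null}, we see that $Z^b$ is a null translation, with image a plane $\Pi$. As $Z^b\in\p$ is nilpotent, it kills $e$, so $e\in\Pi^\perp$. Since $p=1$, all null vectors of $\Pi^\perp$ lie in $\Pi$. Thus $Z^b\in\p_+$.
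\end{Pf}

\subsection{Outline of the rest of the proof}\label{outline}

Assume the hypotheses of theorem \ref{main}, with $d\geq\max(2m,3)$, or those of theorem \ref{lorentz}. In both cases $d\geq2m$ and $d>p$. In sections \ref{sec.dynamics}--\ref{sec.global} we fix any $b_0\in B$ and $Z\in\C^d\h$ such that
$$Z^{b_0}=T=e\wedge w$$
is a null translation. Let $x_0=\pi(b_0)$, and let $\varphi^s$ be the flow of $Z$. By (\ref{eq.bracket}), $\h^{b_0}$ centralizes $T$, so $\h_{x_0}$ has codimension at most one by fact \ref{fact}. By (\ref{eq.bracket}) again, $X\mapsto X^{b_0}$ is a homomorphism. Proposition \ref{centralizer} therefore applies to $\s=\h^{b_0}$.

In section \ref{sec.dynamics} we show that $x_0$ lies on a circle $\Delta$ of similar zeros of $Z$, and that $\Delta$ is complete because its holonomy is a rotation. In section \ref{sec.flat} we deduce flatness near $\Delta$. In section \ref{sec.global} we use the basin of attraction of $\Delta$ to show that the developing map is bijective.

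\section{Dynamics of the central flow}\label{sec.dynamics}

\subsection{The model flow}\label{modelflow}

Let $\tau^s=e^{sT}=\Id+sT$ and $\Pi=\spn(e,w)$. Denote by $\Lambda\subset G/P$ the circle of rays of $\Pi$. The fixed set $F$ of $\tau^s$ consists of the null rays of $\Pi^\perp$. If $p=1$, then $F=\Lambda$. In general, the restriction of $T:V\to\Pi$ to the null cone is a submersion at each null vector of $\Pi^\perp\setminus\Pi$. So $F$ is the union of $\Lambda$ and a submanifold of codimension two, and both have codimension at least two. Outside $F$,
$$\tau^s[v]\longrightarrow\theta([v]):=[Tv]\in\Lambda\qquad\text{as }s\to+\infty,$$
uniformly on compact sets.

Let $G_T$ be the centralizer of $T$ in $G$, and $P_T=G_T\cap P$. The group $G_T$ acts on $\Pi$ as $\mathrm{SL}(\Pi)$, so $\Lambda=G_T/P_T$.

\subsection{The fixed circle and its holonomy}

Let $B_T=\{b\in B:Z^b=T\}$. Since $T\in\p$, the constant $\xi=T$ solves (\ref{eq.transport}) along any curve with velocity in $\g_T$. So $B_T$ contains $\exp(b,Y)$ for $b\in B_T$ and small $Y\in\g_T$. By (\ref{eq.transport}) again, the differential of $b\mapsto Z^b$ at a point of $B_T$ has kernel exactly $\omega^{-1}(\g_T)$. Hence $B_T$ is a submanifold tangent to $\omega^{-1}(\g_T)$, and $\pi$ has rank one on it.

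The set $\pi(B_T)$ consists of the points over which $Z^b$ is a null translation in $\p_+$. It is closed, because $Z^b$ never vanishes. The orbit map of $P$ onto these null translations is open, so $B_T\to\pi(B_T)$ is open. Thus $\pi(B_T)$ is a compact one-dimensional submanifold. Let $\Delta$ be the circle in it containing $x_0$, and let $B_\Delta$ be the part of $B_T$ over $\Delta$.

Then $(\Delta,B_\Delta,\omega)$ is a Cartan geometry modeled on $G_T/P_T$. It is flat, since its base has dimension one. It therefore has a developing map $\delta_0:\R\to\Lambda$ on the universal cover of $\Delta$, covered by a bundle map $\hat\delta_0$ to $G_T$. We normalize $\hat\delta_0$ to send a lift of $b_0$ to the identity.

\begin{propn}\label{complete}
The map $\delta_0$ is a covering. For $b\in B_\Delta$ and $Y\in\g_T$, the curve $\exp(b,tY)$ is defined for all $t\in\R$ and stays in $B_\Delta$.
\end{propn}

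\begin{Pf}
Let $X\in\h$. By (\ref{eq.bracket}), $X^b\in\g_T$ for all $b\in B_\Delta$. The image of $\g_T$ in $\g/\p$ is a line, so the curvature term of (\ref{eq.transport}) vanishes along curves in $B_\Delta$. Together with $P_T$-equivariance, this gives
$$X^b=\Ad(\hat\delta_0(b))^{-1}X^{b_0}$$
on the pullback of $B_\Delta$ to $\R$. Consequently the holonomy $\gamma\in G_T$ of $\Delta$ centralizes $\h^{b_0}$. By proposition \ref{centralizer}, $\gamma$ preserves a Riemannian metric on $\Lambda$. The pullback of this metric by $\delta_0$ descends to the compact $\Delta$, so it is complete. Thus $\delta_0$ and $\hat\delta_0$ are coverings, and the curves $ge^{tY}$ of $G_T$ lift for all time.
\end{Pf}

\subsection{Dynamics on the lightcones of $\Delta$}

Let $u\in E$ be null with $\langle u,w\rangle=1$, and put
$$U=u\wedge f,\qquad A=[T,U]=w\wedge u+e\wedge f\in\p.$$
Then $[A,T]=2T$ and $[A,U]=-2U$. We write $\lambda^A$ for $e^{(\log\lambda)A}$. The following is a version of the holonomy computation in \cite[sec 4.3]{fm}.

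\begin{propn}\label{cones}
For $b\in B_\Delta$, the curve $b(t)=\exp(b,tU)$ is defined on $\R$. Whenever $\lambda=1+st>0$,
$$\varphi^s(b(t))=b(t/\lambda)\cdot\lambda^Ae^{(s/\lambda)T}.$$
\end{propn}

\begin{Pf}
Fix $t\neq0$ in the domain of the curve. Put $c(s)=t/\lambda$ and $g(s)=\lambda^Ae^{(s/\lambda)T}\in P$. A computation in $\mathrm{SL}(2,\R)$ gives
$$e^{sT}e^{tU}=e^{c(s)U}g(s).$$
The function $\Ad(e^{-tU})T=T+tA-t^2U$ is proportional to $U$ modulo $\p$. It therefore solves (\ref{eq.transport}), and equals $Z^{b(t)}$. So the curve $s\mapsto\varphi^s(b(t))$ in $B$ has the same constant velocity as $s\mapsto e^{sT}e^{tU}$ in $G$. The velocities remain equal after right multiplication by $g(s)^{-1}$. Hence $\varphi^s(b(t))g(s)^{-1}$ starts at $b(t)$ and has velocity $c'(s)U$, so it is $b(c(s))$. As $\lambda$ runs over $(0,\infty)$, $c(s)$ runs over the open half-line containing $t$.
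\end{Pf}

\section{Conformal flatness near the fixed circle}\label{sec.flat}

\begin{propn}\label{flat}
A neighborhood of $\Delta$ is conformally flat.
\end{propn}

The two steps of the proof are adapted from \cite[sec 5]{fm}, whose statements assume $d=2p+1$. In the first we use weights of the Cartan curvature, as in \cite{cm}.

\subsection{Curvature along the lightcones}

\begin{lmm}\label{vanish}
The curvature vanishes along all the curves $b(t)$ of proposition \ref{cones}.
\end{lmm}

\begin{Pf}
The weights of $A$ on $(\g/\p)^*$ are $0,1,2$. The weight-zero space is spanned by $\langle u,\cdot\rangle$, and all covectors of weight $0$ or $1$ vanish on $u$. So the weights on $\Lambda^2(\g/\p)^*$ are at least $1$, and forms of weight $1$ have $u$ in their kernel. The weights are at least $-1$ on $\p/\p_+$, and at least $0$ on $\p_+$.

Let $\kappa_0$ be the projection of $\kappa$ to $\Lambda^2(\g/\p)^*\otimes\p/\p_+$. On this space the weights are nonnegative and $T$ acts trivially. Proposition \ref{cones} gives
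\begin{equation}\label{eq.scale}
\kappa_0(b(t/\lambda))=\lambda^A\cdot\kappa_0(b(t))\qquad(t\neq0,\ \lambda>0).
\end{equation}
Let $\lambda\to\infty$. The left side tends to $\kappa_0(b)$, so $\kappa_0(b(t))$ has weight zero and equals $\kappa_0(b)$. In particular $\kappa_0(b)(u,\cdot)=0$. The null vectors $u$ with $\langle u,w\rangle=1$ span $E$, so $\kappa_0(b)=0$. Then $\kappa_0(b(t))=0$ for all $t$.

Thus $\kappa(b(t))\in\Lambda^2(\g/\p)^*\otimes\p_+$. Here too $T$ acts trivially, so (\ref{eq.scale}) holds for $\kappa$. All weights are now positive, which forces $\kappa(b(t))=0$.
\end{Pf}

\subsection{From the lightcones to a neighborhood}

\begin{Pf}(of proposition \ref{flat})
Let $b\in B_\Delta$, and let $v\in E$ satisfy $\langle v,w\rangle\neq0$. Write $v=v'+v''$, where
$$v'=\frac{\langle v,v\rangle}{2\langle v,w\rangle}\,w.$$
Then $v''$ is null and $\langle v'',w\rangle\neq0$. The elements $Y'=v'\wedge f$ and $Y''=v''\wedge f$ commute, and $Y'\in\g_T$. By propositions \ref{complete} and \ref{cones}, the map
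$$\psi(s,t)=\exp(\exp(b,sY'),tY'')$$
is defined on $\R^2$. By lemma \ref{vanish}, $\kappa\circ\psi=0$. Since $\omega(\partial_t\psi)=Y''$, the structure equation becomes
$$\partial_t\,\omega(\partial_s\psi)=-[Y'',\omega(\partial_s\psi)],$$
with initial value $Y'$ at $t=0$. So $\omega(\partial_s\psi)=Y'$ everywhere, and $\psi(1,1)=\exp(b,v\wedge f)$. By density, $\kappa$ vanishes at $\exp(b,v\wedge f)$ for all small $v\in E$. These points project onto a neighborhood of $\pi(b)$.
\end{Pf}

\section{Global structure: end of the proofs of theorems \ref{main} and \ref{lorentz}}\label{sec.global}

The points of $M$ with a conformally flat neighborhood form an open $H$-invariant set. Let $M_0$ be its component containing $\Delta$, and let
$$\delta:\widetilde M_0\to\tein$$
be the developing map, normalized at a lift of $b_0$ like $\delta_0$. It intertwines the lifts of $\varphi^s$ and $\tau^s$, and carries the vector fields of $\h$ to those of $\h^{b_0}$.

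Let $\widetilde\Lambda$ and $\widetilde F$ be the preimages of $\Lambda$ and $F$ in $\tein$, and put $\Omega=\tein\setminus\widetilde F$. The limit map of section \ref{modelflow} lifts to $\theta:\Omega\to\widetilde\Lambda$, and the convergence is still uniform on compact sets. If $p\geq2$, then $\widetilde\Lambda=\Lambda$. If $p=1$, then $\Lambda$ projects diffeomorphically onto the first factor of ${\bf S}^1\times{\bf S}^q$, so $\widetilde\Lambda\cong\R$.

Let $\widetilde\Delta$ be the component of the preimage of $\Delta$ through the base point. By proposition \ref{complete}, $\delta:\widetilde\Delta\to\widetilde\Lambda$ is a covering.

\subsection{Injectivity of the developing map}

As in \cite[sec 6]{fm}, we consider the basin of attraction of $\widetilde\Delta$. A covering argument takes the place of the theorem on conformal boundaries used there.

\begin{propn}\label{injective}
The map $\delta$ is injective, and its image contains $\Omega\cup\widetilde\Lambda$.
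\end{propn}

\begin{Pf}
The fibered product
$$\mathcal{Y}=\{(y,z)\in\Omega\times\widetilde\Delta\ :\ \theta(y)=\delta(z)\}$$
is a covering space of $\Omega$. For $(y,z)\in\mathcal{Y}$, choose a neighborhood $O$ of $z$ on which $\delta$ is injective. For large $s$, the point
$$j(y,z)=\varphi^{-s}\big((\delta|_O)^{-1}(\tau^sy)\big)$$
is independent of $s$. It is the unique $x$ such that $\delta(x)=y$ and $\varphi^sx\to z$. Thus $j:\mathcal{Y}\to\delta^{-1}(\Omega)$ is injective. It is continuous by local uniformity of the convergence, and it commutes with the projections to $\Omega$. So it is a local homeomorphism.

Its image is also closed. Indeed, let $O'\subset\delta^{-1}(\Omega)$ be a ball on which $\delta$ is injective. Each sheet of $\mathcal{Y}$ over $\delta(O')$ gives a continuous section of $\delta$, whose image is either $O'$ or disjoint from $O'$. So $O'$ is contained in $j(\mathcal{Y})$ or disjoint from it.

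The closed set $\delta^{-1}(\widetilde F)$ is a union of two submanifolds of codimension at least two. Hence $\delta^{-1}(\Omega)$ is connected and dense, and $j$ is a homeomorphism onto it.

We claim that $\widetilde\Delta\to\widetilde\Lambda$ has one sheet. For $p=1$ this holds because $\widetilde\Lambda\cong\R$. For $p\geq2$, take $O$ as above. The set $\delta(O)$ meets $\Lambda$, so it contains a point $[v]\in F\setminus\Lambda$. Since $T$ is a submersion from the null cone to $\Pi$ at $v$, there is a small loop in $\delta(O)\setminus F$ whose image under $\theta$ generates $\pi_1(\Lambda)$. This loop lifts to a loop in $O$, and so to a loop in $\mathcal{Y}$. Its projection to $\widetilde\Delta$ is a closed lift of the generator, which proves the claim.

Therefore $\delta$ maps $\delta^{-1}(\Omega)$ bijectively onto $\Omega$. If two distinct points had the same image, disjoint neighborhoods of them would have images overlapping in an open set, which meets $\Omega$. So $\delta$ is injective.
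\end{Pf}

\subsection{The Lorentzian case}

Here $\Omega\cup\widetilde\Lambda$ is all of $\tein$, so $\delta$ is a diffeomorphism. All vector fields of constant velocity are then complete on $\pi^{-1}(M_0)$. If $b$ is in the closure of this set, then $b'=\exp(b,Y)$ lies in it for some small $Y$, and so does $b=\exp(b',-Y)$. Hence $M_0=M$, and $M=\tein/\Phi$ with $\Phi=\pi_1(M)$.

The group $\Phi$ commutes with $\tau^s$, so it preserves the closed fixed set $\widetilde\Lambda\cong\R$. It acts there freely, properly and cocompactly. Thus $\Phi\cong\Z$, and theorem \ref{lorentz} is proved.

\subsection{The case $p\geq2$}

The set of points without a conformally flat neighborhood is closed and $H$-invariant. If it were nonempty, theorem \ref{precise} (1) would let us choose $x_0$ in it, against proposition \ref{flat}. So $M_0=M$.

By proposition \ref{injective}, $\widetilde M$ is identified with an open subset of $G/P$ containing $\Lambda$, and $\pi_1(M)$ with a subgroup $\Phi<G$ acting freely on it. This subgroup centralizes $\h^{b_0}$, so it acts on $\Pi$ by $\pm\Id$, by proposition \ref{centralizer}. As it acts freely on $\Lambda$, it has order at most two. Then $\widetilde M$ is compact, so it is all of $\tein$. Theorem \ref{main} is proved.

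\section{Optimality of the thresholds}\label{sec.examples}

We use the double extension of Medina and Revoy \cite{mr}. Given $J\in\oo(a,b)$, define a Lie algebra $\mathfrak{d}=\R X\oplus\R^{a,b}\oplus\R Z$, with $Z$ central, by
$$[X,v]=Jv,\qquad[v,v']=\langle Jv,v'\rangle Z.$$
Declare $X$ and $Z$ null and orthogonal to $\R^{a,b}$, with $\langle X,Z\rangle=1$. This inner product is invariant, so it defines a bi-invariant metric of type $(a+1,b+1)$ on the simply connected group $\mathcal{D}$. If $\Gamma<\mathcal{D}$ is a cocompact lattice, then $\mathcal{D}$ acts isometrically on $\mathcal{D}/\Gamma$ with discrete kernel.

\subsection{The case $m\geq2$}

Take $(a,b)=(m-1,m)$, and let $J$ be nilpotent with a single Jordan block. Then $\mathfrak{d}$ is nilpotent of degree $2m-1\geq3$. It has rational structure constants in a suitable Jordan basis, so $\Gamma$ exists by Malcev's criterion. The Ricci tensor is a multiple of the Killing form, hence zero. The curvature tensor is $-\frac14[[\cdot,\cdot],\cdot]$, hence nonzero.

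The product of $\mathcal{D}/\Gamma$ with a flat torus of type $(p-m,q-m-1)$ is thus a compact manifold of type $(p,q)$ with nonzero Weyl tensor. It carries an isometric action of degree $2m-1$. This shows that theorem \ref{main} is optimal for $m\geq 2$, and completes the proof of corollary \ref{isom}.

\subsection{The case $m=1$}

Let $J$ generate the boosts of $\R^{1,1}$ or the rotations of $\R^{0,2}$. Then $\mathcal{D}$ is a semidirect product of $\R$ with the Heisenberg group. Some $e^{tJ}$, $t\neq0$, is conjugate into $\mathrm{SL}(2,\Z)$, so again $\Gamma$ exists. Taking products with flat tori in the second case, we recover the known isometric Heisenberg actions in types $(2,2)$ and $(1,q)$, $q\geq3$. These manifolds are aspherical, so they are not covered by $\tein$. Hence the threshold $3$ is optimal in type $(2,2)$, and essentiality is needed in theorem \ref{lorentz}.

Theorem \ref{lorentz} also applies to manifolds with no action of degree $3$. Let $n=2k\geq4$ and $V={\bf C}^{1,k}$. For $t\notin\pi\Z$, the time-$t$ map of the lifted flow of $e^{it}$ generates a group acting freely, properly and cocompactly on $\R\times{\bf S}^{n-1}$. The conformal algebra of the quotient is $\lieu(1,k)$, whose nilpotent subalgebras have degree at most $2$. Its Heisenberg subalgebras contain null translations, and so are essential.

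\section{Parabolic geometries: proof of theorem \ref{parabolic}}\label{sec.parabolic}

Now $G$ is any real semisimple group and $P$ a proper parabolic subgroup. We keep the standing conventions of \cite{bfm}: $G$ acts on $G/P$ with finite kernel, and $\Ad_\g P$ is algebraic. We may again take $H$ closed. The embedding theorem gives a point $b$ and a subalgebra $\lieu\subset\p$ of $\ad$-nilpotent elements satisfying lemma \ref{embedding} (1). Equation (\ref{eq.bracket}) and properties (A) and (B) remain valid.

The algebra $\lieu$ lies in the nilradical $\lien$ of a minimal parabolic subalgebra contained in $\p$. Grade $\g=\g_{-\nu}\oplus\dots\oplus\g_\nu$ by the height of restricted roots. Since $\g_1$ generates $\lien$, we have $\nu=d(\lien)\leq n(P)$.

Suppose that $d(H)>\nu$. By (B), $\C^{\nu+1}\h$ is central, and there is $S\in\C^\nu\lieu\subset\g_\nu$ with $[\h^b,S]\neq0$. Let $\g'$ be the sum of the simple ideals in which $S$ has a nonzero component. The highest root of a simple ideal involves all its simple roots, so $\lieu$ misses no simple root of $\g'$. Choose $(X,N)\in L$ such that $[X^b,S]\neq0$ and all the components $N_\alpha$ along simple roots of $\g'$ are nonzero.

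Let $N_1$ be the sum of these $N_\alpha$, and let $\vartheta$ be a Cartan involution adapted to the grading. For distinct simple roots, $[N_\alpha,\vartheta N_\beta]=0$, while $[N_\alpha,\vartheta N_\alpha]$ is a nonzero multiple of the coroot of $\alpha$. As in Kostant's construction of the principal $\mathfrak{sl}_2$, a suitable combination of the $\vartheta N_\alpha$ completes $N_1$ and twice the grading element of $\g'$ to an $\mathfrak{sl}_2$-triple. So $\ad N_1$ is injective on $\g'_j$ for $j<0$.

By (A), the projection of $X^b$ to $\g'$ therefore has no component of negative height. Let $X_0$ be its component of height zero. Then
$$[X^b,S]=[X_0,S]\in\g'_\nu\subset\p.$$
This bracket is $Z^b$ for some $Z\in\C^{\nu+1}\h$, which is thus central and in the isotropy. By (\ref{eq.bracket}), $[X^b,Z^b]=0$, that is, $[X_0,[X_0,S]]=0$. But $\g_0$ is the sum of a split Cartan subspace and its centralizer in a maximal compact subalgebra, so $\ad X_0$ is semisimple. Hence $[X_0,S]=0$, a contradiction. This proves theorem \ref{parabolic}.

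\end{document}
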